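# Stochastic stability and Ulam's conjecture for piecewise expanding maps in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove stochastic stability of piecewise expanding maps in any dimension, with arbitrarily weak expansion, for Markov perturbations that almost preserve volume. As a consequence, Ulam's approximation on regular partitions converges in $L^1$ under the usual complexity condition on the map. For smooth expanding maps it converges weakly on arbitrary partitions. For interval maps we remove the variation, smoothness, renormalizability and bounded ratio hypotheses from the convergence theorems of Blank and Keller. We also show that Ulam's approximation of an expanding interval map can localize at a point if cells may consist of two intervals. The proofs combine a large deviation bound with a growth estimate for local suprema of densities.

## 1 Introduction

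The invariant density of an interval map with slopes larger than $2$ is stable under Ulam's discretization [Li] and under many random perturbations [K1]. For smaller slopes, Baladi and Young [BY] treated convolutions in the absence of periodic turning points. Blank and Keller [BK] treated general Markov perturbations and analysed the traps that periodic turning points can create. They also proved Ulam's conjecture for all piecewise expanding $C^2$ interval maps and partitions into intervals of comparable length.

To our knowledge, the last result has had no counterpart in dimension $d\ge2$. The theorems of Ding and Zhou [DZ], Murray [Mu], and Crimmins and Froyland [CF] need enough expansion to compensate for the increase of a strong norm under Ulam's projection. Another approach uses Markov partitions [Fr]. For random perturbations see also [C1, CF] in higher dimension and [Ra] for $C^{1+\alpha}$ interval maps. In this paper we remove the need for strong expansion, and we weaken the hypotheses on the noise even when $d=1$.

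Let $X=[0,1]^d$, let $m$ be Lebesgue measure, and let $B_r(E)$ be the open $r$-neighbourhood of $E$. A measure is *smooth* if it is absolutely continuous.

**Definition 1.1.** Given $f:X\to X$ and transition probabilities $Q_\varepsilon$ on $X$, the *perturbed system* is the Markov chain $(x_l)$ with transition probabilities $Q_\varepsilon(fx,\cdot)$. It acts on densities by $P_\varepsilon=Q_\varepsilon P$, where $P$ is the Perron–Frobenius operator of $f$.

**Standing assumption.** There are $\eta=\eta_\varepsilon\to0$ such that, for all $x$ and all measurable $E$,
$$Q_\varepsilon(x,\{y:|y-x|\le\varepsilon\})=1,\tag{1.1}$$
$$\int Q_\varepsilon(x,E)\,dm(x)\le e^{\eta}\,m(E)\qquad\text{(volume assumption).}\tag{1.2}$$

Every bistochastic kernel satisfies (1.2), however singular it is. Given (1.1), the regularity assumption $\operatorname{var}(Q_\varepsilon h)\le\operatorname{var}(h)+C\|h\|_1$ of [BK] also implies (1.2); see Section 3.5.

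Under (1.2) the noise may destroy all regularity of a density, so a uniform Lasota–Yorke inequality is not available. However, the noise hardly increases local suprema. We show that upper bounds on densities are enough for stability.

**Definition 1.2.** A *surface* is a compact subset of an embedded $C^1$ hypersurface (a point if $d=1$). A measurable map $f:X\to X$ is *piecewise $C^{1+\alpha}$*, $0<\alpha\le1$, if there are disjoint open subsets $X_1,\dots,X_q$ of $\mathbb R^d$, contained in $X$ and filling it up to measure zero, such that:

- each $\partial X_i$ lies in a union of $L<\infty$ surfaces;
- each $f|_{X_i}$ extends to a $C^{1+\alpha}$ diffeomorphism $f_i$ of a neighbourhood of $\overline{X_i}$ onto its image.

For a word $w=(i_0,\dots,i_{n-1})$ put $f_w=f_{i_{n-1}}\circ\dots\circ f_{i_0}$, and let $w|j$ be its prefix of length $j$. The open and closed cylinders are
$$O_w=\{x:f_{w|j}x\in X_{i_j},\ j<n\},\qquad C_w=\{x:f_{w|j}x\in\overline{X_{i_j}},\ j<n\}.$$
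For either of the choices $Z_w=\overline{O_w}$ and $Z_w=C_w$, set
$$K_n=\max_x\#\{w:|w|=n,\ x\in Z_w\},\qquad \Lambda_n=\min_{|w|=n}\ \min_{x\in Z_w}\|Df_w(x)^{-1}\|^{-1}.$$
Our hyperbolicity assumption is
$$K_n\le C\gamma^n\Lambda_n\quad\text{for some }\gamma<1\text{ and all }n.\tag{1.3}$$
We write

- $f\in H$ if (1.3) holds with $Z_w=\overline{O_w}$;
- $f\in H^*$ if (1.3) holds with $Z_w=C_w$.

Clearly $H^*\subset H$. The condition $f\in H$ says that expansion beats complexity, a customary hypothesis for the existence of smooth invariant measures (compare [Bu, C2, Sa]). It holds for $x\mapsto Fx+b \pmod 1$ with any expanding matrix $F$. When $d=1$, the class $H$ consists of all maps with an expanding iterate, and $H^*$ contains those without periodic turning points. These facts are checked in Section 3.5.

**Definition 1.3.** Let $\mathcal A_f$ be the set of smooth $f$-invariant probability measures. The map $f$ is *stable under* $(Q_\varepsilon)$ if the following holds for every weak neighbourhood $\mathcal U$ of $\mathcal A_f$ and all small $\varepsilon$. For $m$-a.e. $x_0$, almost surely, all accumulation points of $\frac1n\sum_{l<n}\delta_{x_l}$ lie in $\mathcal U$.

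By the ergodic theorem, a smooth stationary measure $\mu_\varepsilon$ is an average of such accumulation points. Since $\mathcal A_f$ is convex, stability implies that $\mu_\varepsilon$ approaches $\mathcal A_f$. In particular $\mu_\varepsilon\to\mu_f$ weakly if $\mathcal A_f=\{\mu_f\}$.

**Theorem 1.1.** *Let $f\in H^*$, or let $f$ be a $C^{1+\alpha}$ expanding map of a closed connected Riemannian manifold with normalized volume $m$. Then $f$ is stable under every family satisfying the standing assumption.*

For $f\in H$ the noise can create traps, even if it is a convolution [BK, Theorem 1.3]. We exclude them by a condition of Doeblin type. It requires a constant $\kappa>0$ and, for each $\varepsilon$, a partition of $X$ into cells of diameter at most $\varepsilon$ and measure at least $\kappa\varepsilon^d$, such that $Q_\varepsilon$ has a density with
$$\kappa\varepsilon^{-d}\,\mathbf 1\{x,y\text{ lie in the same cell}\}\le q_\varepsilon(x,y)\le\kappa^{-1}\varepsilon^{-d}.\tag{1.4}$$

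**Theorem 1.2.** *If $f\in H$ and (1.4) holds, then $f$ is stable under $(Q_\varepsilon)$.*

On the interval, the random walk assumption of [BK] suffices. It asks for $\theta>0$ with
$$Q_\varepsilon(x,[x+\theta\varepsilon,1])\ge\theta\ \ (x\le1-\varepsilon),\qquad Q_\varepsilon(x,[0,x-\theta\varepsilon])\ge\theta\ \ (x\ge\varepsilon).\tag{RW}$$

**Theorem 1.3.** *If $d=1$, $f\in H$ and (RW) holds, then $f$ is stable under $(Q_\varepsilon)$.*

In [BK, Theorems 1.4 and 1.5], convergence needs the regularity assumption and one of two further hypotheses. Either the noise has densities of variation $O(1/\varepsilon)$, or the map expands along all perturbed trajectories and both map and noise are renormalizable. Theorem 1.3 needs none of this. On the other hand, we make no claim about spectral stability, or about the existence of smooth stationary measures for singular noise.

We turn to Ulam's conjecture. Take a finite measurable partition of $X$ into cells $\Delta_i$ of positive measure and diameter at most $\varepsilon$. Let $\pi$ be any stationary vector of the matrix
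$$p_{ij}=m(\Delta_i\cap f^{-1}\Delta_j)/m(\Delta_i),$$
and put $h_\varepsilon=\sum_i\pi_i\mathbf 1_{\Delta_i}/m(\Delta_i)$. Then $P_\varepsilon h_\varepsilon=h_\varepsilon$, where $Q_\varepsilon(x,\cdot)$ is the uniform distribution on the cell of $x$. This kernel satisfies the standing assumption with $\eta=0$.

**Theorem 1.4.** *(a) The measures $h_\varepsilon m$ approach $\mathcal A_f$ weakly as $\varepsilon\to0$ in each of the following cases:*

1. *$f$ is as in Theorem 1.1 and the cells are arbitrary;*
2. *$f\in H$ and $m(\Delta_i)\ge\kappa\varepsilon^d$;*
3. *$d=1$, $f\in H$ and the cells are arbitrary intervals.*

*(b) In case 2, suppose also that $m(B_s(\partial\Delta_i))\le\kappa^{-1}s\varepsilon^{d-1}$ for $0<s\le\varepsilon$. Then the $L^1$-distance from $h_\varepsilon$ to the set of invariant densities tends to $0$.*

*(c) In the situation of (b), suppose that for some $h$, some $\zeta<1$ and all densities $\varphi$,*
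$$\|P^n\varphi-h\|_1\le C\zeta^n\Big(1+\sup_{r\le1}r^{-\alpha}\int\operatorname{osc}(\varphi,B_r(x))\,dx\Big).$$
*Then $\|h_\varepsilon-h\|_1\le C'\varepsilon^{\alpha/4}\log(1/\varepsilon)$.*

Part (b) covers cubical grids and shape-regular triangulations, so it extends [BK, Theorem 1.6] to every dimension. Case 3 shows that the bounded ratio condition of [BK], although needed for their escape estimate, is not needed for convergence. Some condition on the cells must remain when $f\notin H^*$.

**Theorem 1.5.** *There are a piecewise linear interval map with $|f'|\ge5/4$ and partitions of mesh tending to $0$, each cell a union of at most two intervals, such that $h_\varepsilon m$ converges to a Dirac measure.*

Blank [Bl] gave an earlier counterexample to Ulam's conjecture, for a map that is not expanding.

Several of our tools have known sources. The separate treatment of orbits far from and close to turning points, and the idea of forcing an escape, come from [BK]. Integrated local suprema are a one-sided form of the oscillation norms of [K2, Sa]. Proposition 3.1 is a large deviation upper bound in the spirit of [Ki, Yo]. A related approach to zero-noise limits of random maps, through the entropy formula, is developed in [CY, AT].

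## 2 Counterexamples

### 2.1 Localization in the absence of the volume assumption

No fixed $\eta>0$ in (1.2) suffices for all maps. The example is a variant of [BK, Lemma 2.1]. Let $f$ be linear with slope in $(1,e^\eta)$ near an interior fixed point $c$. Let $Q_\varepsilon$ send $x\in B_\varepsilon(c)$ to $c+e^{-\eta}(x-c)$ and leave all other points in place. Then (1.1) and (1.2) hold, and $c$ attracts a neighbourhood for every $\varepsilon$.

### 2.2 Localization of Ulam's approximation, proof of Theorem 1.5

Take the W-map of [BK] with $\lambda=5/4$:
$$f(x)=1-10x\ \text{ on }[0,\tfrac1{10}],\qquad f(x)=\tfrac12-\lambda(\tfrac12-x)\ \text{ on }[\tfrac1{10},\tfrac12],\qquad f(1-x)=f(x).$$
It is a mixing Markov map, so every interval eventually covers $X$. In the coordinate $y=\frac12-x$ it reads $y\mapsto\lambda|y|$ near $0$.

Fix a small $a>0$ and an integer $M$. Put $R_k=(a\lambda^{-k-1},a\lambda^{-k}]$ and define the cells
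$$\Delta_k=R_k\cup(-R_{k+4})\quad(0\le k<M),\qquad \Delta_M=[-a\lambda^{-M-4},\,a\lambda^{-M}].$$
Their union is $I=[-a\lambda^{-4},a]$. Cut $X\setminus I$ into intervals of length at most $a$, independently of $M$.

Let $p=(1+\lambda^4)^{-1}=256/881$. From $\Delta_k$ with $k<M$, the chain moves to $\Delta_{\min(k+3,M)}$ with probability $p$. Otherwise it moves to $\Delta_{k-1}$, or leaves $I$ if $k=0$. From $\Delta_M$ it moves to $\Delta_M$ or $\Delta_{M-1}$.

The free walk with steps $+3$ and $-1$ has drift $4p-1>0$. With some probability $p_0>0$ it therefore never falls below its starting point. On this event the chain reaches $\Delta_M$ before leaving $I$. Hence every sojourn in $I$ has mean length at least $p_0M$.

Every outer cell leads to $I$, since otherwise some union of intervals disjoint from $I$ would be forward invariant up to a null set. The chain stopped on entering $I$ does not depend on $M$. So the mean entrance time is at most some $T(a)$.

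In a stationary regime, entrances to $I$ and exits from $I$ occur at a common rate $\phi$. Thus $\pi(X\setminus I)\le T(a)\phi$ and $1\ge\pi(I)\ge p_0M\phi$. Choosing $M\ge T(a)/(p_0a)$ gives $\pi(X\setminus I)\le a$. Now let $a\to0$. ∎

## 3 Proofs of the stability theorems

### 3.1 The general setting

#### 3.1.1 Local suprema

Functions on $X$ are extended by zero. For bounded $\varphi\ge0$ put
$$M_r\varphi(x)=\operatorname*{ess\,sup}_{B_r(x)}\varphi,\qquad a_r(\varphi)=\int_{\mathbb R^d}M_r\varphi\,dx,\qquad \omega_r(\varphi)=a_r(\varphi)-\int\varphi\,dx .$$
These quantities are subadditive in $\varphi$ and nondecreasing in $r$. We always use a version of $\varphi$ whose supremum and essential supremum agree on open balls. Applying (1.1) and (1.2) to subsets of balls of radius $\varepsilon/2$ gives
$$Q_\varepsilon\varphi\le e^\eta M_{2\varepsilon}\varphi\quad\text{a.e.}\tag{3.1}$$

If $2r\le t$ and $|z-x|<t/2$, then $M_r\varphi(x)\le M_t\varphi(z)$. Averaging over $z$ yields
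$$\int_E M_r\varphi\,dx\le\int M_t\varphi(z)\,\frac{m(E\cap B_{t/2}(z))}{m(B_{t/2}(z))}\,dz\qquad(2r\le t).\tag{3.2}$$

In every sufficiently small ball, a surface $\Gamma$ lies in the graph of a $1$-Lipschitz function. Hence there is $c_d\ge2$, depending only on $d$, such that for all $s>0$, all $z$ and all $t\le t_\Gamma$,
$$m(B_s(\Gamma)\cap B_{t/2}(z))\le c_d\,\frac st\,m(B_{t/2}(z)).\tag{3.3}$$
With a constant depending on $\Gamma$, the same holds for all $t\le1$.

#### 3.1.2 The decomposition

We use $Z_w=C_w$ for Theorem 1.1 and $Z_w=\overline{O_w}$ otherwise. By (1.3) we can fix $N$ such that
$$\Lambda:=\Lambda_N/2\ge32\,\Theta,\qquad\text{where }\Theta:=c_dNLK_N.$$
Fix $\rho_0>0$ such that, for $|w|=N$, the map $f_w$ is defined on $V_w=\overline{B_{\rho_0}(Z_w)}$ and $\|(Df_w)^{-1}\|\le1/\Lambda$ there. The set
$$\Gamma_w=V_w\cap\bigcup_{j<N}f_{w|j}^{-1}(\partial X_{i_j})$$
contains $\partial O_w$ and lies in a union of $NL$ surfaces.

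Let $\rho\ll\rho_0$ be so small that (3.3) holds for these surfaces when $t\le\rho$, and that a ball of radius $3\rho$ meets at most $K_N$ of the sets $Z_w$. We shall decrease $\rho$ further in Section 3.2. Throughout, $\varepsilon$ is small in terms of $\rho$, and $C$ denotes constants independent of $\varepsilon$.

A *block* with itinerary $w$ is a sequence $x_0,\dots,x_N$ with $x_j\in X_{i_j}$ and $|x_{j+1}-fx_j|\le2\varepsilon$ for $j<N$. It is *good* if $x_0\in B_\rho(Z_w)$, and *bad* otherwise. With $P_i\varphi=P(\varphi\mathbf 1_{X_i})$, the contribution of good blocks to $P_\varepsilon^N$ is
$$G\varphi=\sum_{|w|=N}G_w\varphi,\qquad G_w\varphi=Q_\varepsilon P_{i_{N-1}}\cdots Q_\varepsilon P_{i_0}(\varphi\mathbf 1_{B_\rho(Z_w)}).$$

#### 3.1.3 The scheme of the proofs

Start the chain with law $m$. By (1.2), every $x_l$ then has a smooth law.

**Proposition 3.1.** *The map $f$ is stable under $(Q_\varepsilon)$ if the following two conditions hold.*

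**(U)** *There is $C_1$ such that, for each continuous $u>0$ on $X$, some $n\ge1$ satisfies $\limsup_{\varepsilon\to0}\|G^nu\|_\infty<C_1\int u\,dm$.*

**(F)** *There are $b_\varepsilon\to0$ such that, almost surely, the times at which a bad block starts have upper density at most $b_\varepsilon$.*

**Proof.** Fix $u$ and the corresponding $n$. Put $\ell=nN$ and $I_u=C_1\int u\,dm$, and let $C_2$ bound $\|P_\varepsilon^\ell1\|_\infty$ for small $\varepsilon$. Set $W_l=u(x_l)/(2I_u)$ if the $n$ consecutive blocks starting at time $l$ are good, and $W_l=1/(2C_2)$ otherwise.

The operator
$$\mathcal L\varphi=\frac{G^n(u\varphi)}{2I_u}+\frac{(P_\varepsilon^\ell-G^n)\varphi}{2C_2}$$
is positive, and $\mathcal L1\le1$ for small $\varepsilon$. Therefore, for $0\le j<\ell$ and every $k$,
$$\mathbb E\prod_{i<k}W_{j+i\ell}=\int\mathcal L^kP_\varepsilon^j1\,dm\le\|P_\varepsilon^j1\|_\infty .$$
Markov's inequality and the Borel–Cantelli lemma give $\limsup_k\frac1k\sum_{i<k}\log W_{j+i\ell}\le0$ almost surely. Averaging over $j$ and using (F), we obtain
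$$\limsup_{k\to\infty}\frac1k\sum_{l<k}\log u(x_l)\le\log(2I_u)+C_u\,b_\varepsilon\quad\text{a.s.},\tag{3.4}$$
with $C_u$ independent of $\varepsilon$.

Suppose stability fails for an open set $\mathcal U\supset\mathcal A_f$. Fix a countable dense set of functions $u$. Along a sequence $\varepsilon\to0$ we can choose trajectories that lie outside all the exceptional null sets and whose empirical measures have an accumulation point $\nu_\varepsilon\notin\mathcal U$. Let $\mu\notin\mathcal U$ be a weak limit point of the $\nu_\varepsilon$. By (3.4) and density,
$$\int\log u\,d\mu\le\log\Big(2C_1\int u\,dm\Big)\quad\text{for all continuous }u>0.$$

Let $E$ be a compact null set and $T>1$. Choose $u\ge1$ with $u=T$ on $E$ and $\int u\,dm\le2$. Then $\mu(E)\log T\le\log(4C_1)$. As $T$ is arbitrary, $\mu(E)=0$. So $\mu$ is smooth.

Let $\varphi,\psi$ be continuous with $\psi\ge\varphi\circ f$ on $\bigcup X_i$. By (1.1), $\varphi(x_{l+1})\le\psi(x_l)+o(1)$ uniformly as $\varepsilon\to0$. Hence $\int\varphi\,d\mu\le\int\psi\,d\mu$. The function $\varphi\circ f$ is continuous on an open set of full $\mu$-measure, so the infimum over $\psi$ gives $\int\varphi\,d\mu\le\int\varphi\circ f\,d\mu$. Replacing $\varphi$ by $-\varphi$ shows that $\mu$ is invariant. Thus $\mu\in\mathcal A_f$, a contradiction. ∎

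### 3.2 Estimates along good blocks

This section includes the unperturbed case $\varepsilon=\eta=0$, in which $G=P^N$.

#### 3.2.1 The growth estimate

**Lemma 3.2.** *There is $C_0$, independent of $\rho$ and $\varepsilon$, with the following property. If $0<r\le\rho$, $r'=(r+C_0\varepsilon)/\Lambda$ and $2r'\le t\le\rho$, then*
$$a_r(G\varphi)\le e^{N\eta+C_0(r+\varepsilon)^\alpha}\Big[a_{r'}(\varphi)+\Theta\,\frac{r'+C_0\varepsilon}{t}\,a_t(\varphi)\Big].$$

**Proof.** Write $J=|\det Df|$ and $J_w=|\det Df_w|$. Applying (3.1) $N$ times gives
$$M_rG_w\varphi(y)\le e^{N\eta}\sup\frac{\varphi(x_0)}{J(x_0)\cdots J(x_{N-1})},$$
where the supremum runs over good blocks with itinerary $w$ and $|x_N-y|<r$.

Consider such a block. For $C_0$ large we have $|f_{w|j}x_0-x_j|\le C_0\varepsilon$ for $j\le N$. Lift the segment from $f_wx_0$ to $y$ by $f_w$. Since $\rho\ll\rho_0$, the lift stays in $V_w$. Thus $y=f_wx$ with $|x-x_0|<r'$. Hölder continuity of the Jacobians, after enlarging $C_0$, gives
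$$M_rG_w\varphi(f_wx)\le e^{N\eta+C_0(r+\varepsilon)^\alpha}\,\frac{M_{r'}\varphi(x)}{J_w(x)}.\tag{3.5}$$

We claim that, after a last enlargement of $C_0$,
$$x\in O_w\cup E_w,\qquad E_w:=B_{r'+C_0\varepsilon}(\Gamma_w)\cap B_{2\rho}(Z_w).$$
If $x_0\in O_w$ and $x\notin O_w$, the segment from $x_0$ to $x$ meets $\partial O_w\subset\Gamma_w$. If $x_0\notin O_w$, then $f_{w|j}x_0\notin X_{i_j}$ for some $j$, whereas $x_j\in X_{i_j}$. So $f_{w|j}x_0$ is within $O(\varepsilon)$ of $\partial X_{i_j}$, and $x_0$ is within $O(\varepsilon)$ of $\Gamma_w$. This proves the claim.

Integrate (3.5) in $y=f_wx$ and sum over $w$. The sets $O_w$ are disjoint, so they contribute at most $a_{r'}(\varphi)$ inside the bracket. A ball of radius $t/2$ meets at most $K_N$ of the sets $E_w$. By (3.2) and (3.3), these sets contribute at most $\Theta(r'+C_0\varepsilon)t^{-1}a_t(\varphi)$. ∎

**Proposition 3.3.** *For $\rho$ small enough there are $A,c>0$ with the following property. Let $t>0$, $A\varepsilon\le t\le\rho$ and $t_n=\min(2^nt,\rho)$. If $n(\varepsilon^\alpha+\eta)\le c$, then*
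$$a_{t_n}(G^n\varphi)\le4\,a_t(\varphi).$$

**Proof.** Put $v_j=a_{t_j}(G^j\varphi)$. Fix $n\ge1$, and let $r_0=t_n$ and $r_{k+1}=(r_k+C_0\varepsilon)/\Lambda$. Then
$$r_k\le\Lambda^{-k}t_n+C_0\varepsilon\le(2/\Lambda)^kt_{n-k}+C_0\varepsilon .$$
If $A\ge4C_0$, this gives $2r_k\le t_{n-k}$ for $1\le k\le n$.

For $k=0,\dots,n-1$, apply Lemma 3.2 to $G^{n-k-1}\varphi$ with radii $r_k$ and $t_{n-k-1}$. The product of the exponential factors is at most
$$\exp\Big(\frac{C_0\rho^\alpha}{1-\Lambda^{-\alpha}}+Cn(\varepsilon^\alpha+\eta)\Big),$$
which is at most $2$ if $\rho$ and $c$ are small. Hence
$$v_n\le2a_t(\varphi)+2\Theta\sum_{k=1}^{n}\Big[(2/\Lambda)^k+\frac{2C_0\varepsilon}{t_{n-k}}\Big]v_{n-k}.$$

We have $2\Theta\sum_{k\ge1}(2/\Lambda)^k\le8\Theta/\Lambda\le\frac14$ and $\sum_{j<n}\varepsilon/t_j\le2/A+c/\rho$. Choose $A$ large and $c$ small, so that $4\Theta C_0(2/A+c/\rho)\le\frac14$. Then $v_n\le2a_t(\varphi)+\frac12\max_{j<n}v_j$. Since $v_0=a_t(\varphi)$, the claim follows by induction. ∎

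From now on $\rho$ is fixed.

**Corollary 3.4.** *In the situation of Proposition 3.3,*
$$\|G^n\varphi\|_\infty\le C\,a_t(\varphi)\quad\text{if }2^nt\ge\rho,\tag{3.6}$$
*and for every $s>0$ and every set $S$ contained in finitely many surfaces,*
$$\int_{B_s(S)}G^n\varphi\,dm\le C_S\,\frac s{t_n}\,a_t(\varphi).\tag{3.7}$$
*Moreover, for all $n$ and all $r\le\rho$,*
$$\omega_r(P^{nN}\varphi)\le\omega_{r\Lambda^{-n}}(\varphi)+Cr^\alpha\|\varphi\|_\infty.\tag{3.8}$$

**Proof.** Inequality (3.6) follows from $m(B_\rho(0))\|\psi\|_\infty\le a_\rho(\psi)$. Inequality (3.7) follows from (3.2) and (3.3).

For (3.8), iterate Lemma 3.2 with $\varepsilon=\eta=0$ and $t=\rho$, using $a_\rho(P^{kN}\varphi)\le4a_\rho(\varphi)$. This gives
$$a_r(P^{nN}\varphi)\le(1+Cr^\alpha)\big[a_{r\Lambda^{-n}}(\varphi)+Cr\,a_\rho(\varphi)\big].$$
Subtract $\int\varphi\,dm$ and use $a_\rho(\varphi)\le C\|\varphi\|_\infty$. ∎

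For continuous $u>0$ we have $a_t(u)\to\int u\,dm$ as $t\to0$. So (3.6) proves (U) for either choice of $Z_w$. It remains to verify (F) in each setting.

#### 3.2.2 Proof of Theorem 1.1

Let $f\in H^*$. As $\varepsilon\to0$, the starting points of blocks with itinerary $w$ accumulate only in $C_w=Z_w$. For small $\varepsilon$ all blocks are therefore good, and (F) holds.

For a smooth expanding map, take $N=1$ and call every block good. The proof of Proposition 3.1 applies unchanged. The operator $P$ preserves continuity, so (3.1) gives $\limsup_{\varepsilon\to0}\|P_\varepsilon^nu\|_\infty\le\|P^nu\|_\infty$. By the Ruelle–Perron–Frobenius theorem [Ru], there is a continuous $h$ with $P^nu\to h\int u\,dm$ uniformly for every continuous $u$. This proves (U). ∎

### 3.3 Estimates close to singularities

#### 3.3.1 Perturbations of Doeblin type

Let $S_n=\bigcup_{|w|=n}\partial O_w$. This set lies in finitely many surfaces, and $X\setminus S_n$ is the union of the open cylinders of length $n$. Let $L_f\ge1$ bound $\|(Df)^{-1}\|$. Define
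$$s_1=1,\qquad s_{n+1}=L_f(s_n+2),\qquad Y_n=B_{s_n\varepsilon}(S_n),\qquad Y=Y_N.$$
The sets $Y_n$ increase with $n$.

If $x_0\notin Y_{n+1}$, then $B_{s_{n+1}\varepsilon}(x_0)$ lies in a cylinder $O_{(i,w')}$ of length $n+1$. Its image lies in $O_{w'}$ and contains $B_{s_n\varepsilon}(x_1)$. By induction we obtain two facts:

- if $x_0\notin Y_{n+N}$, then $x_j\notin Y$ for $0\le j\le n$;
- a block starting outside $Y$ starts in the open cylinder of its own itinerary, so it is good.

**Lemma 3.5.** *Let $f\in H$ and assume (1.4). There are $k_0,p,c_1>0$ such that, for small $\varepsilon$ and every $x_0$,*
$$\mathbb P\{x_l\notin Y\text{ for }k_0\le l\le R\}\ge p,\qquad R:=\lfloor c_1/(\varepsilon^\alpha+\eta)\rfloor .$$

**Proof.** *Step 1: a point far from the singularities stays away.* Let $n_1=(n_0+1)N+1$, with $n_0$ chosen below, and suppose $x_0\notin Y_{n_1}$. By (1.1) and (1.4), the density $\varphi$ of $x_1$ satisfies $a_{A\varepsilon}(\varphi)\le C$.

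Suppose the first visit to $Y$ occurs in $[1+nN,\,1+(n+1)N)$. Then $n\ge n_0$, the $n$ consecutive blocks from time $1$ are good, and $x_{1+nN}\in Y_{2N}$. If $n\le R$ and $c_1\le c$, then (3.7) bounds the probability of this event by
$$\int_{Y_{2N}}G^n\varphi\,dm\le C(2^{-n}+\varepsilon),$$
with $C$ independent of $n_0$. Choose $n_0$ large and $c_1$ small, so that the sum over $n_0\le n\le R$ is at most $\frac12$. The chain then avoids $Y$ up to time $R$ with probability at least $\frac12$.

*Step 2: every point can get far from the singularities.* Let $x_0$ be arbitrary, let $\Delta_0$ be the cell of $fx_0$, and put $Y'=B_{2\varepsilon}(Y_{n_1})$. Apply (3.7) to the unperturbed map with $t=\varepsilon$:
$$m(\Delta_0\cap f^{-kN}Y')\le C_{n_1}(2^{-k}+\varepsilon)\,\varepsilon^d.$$
Fix $k$ so that this is at most $\frac12m(\Delta_0)$ for small $\varepsilon$, and put $\ell=kN$.

The image of a cell lies, up to a null set, in $q$ balls of radius $C\varepsilon$. By the lower bound on volumes, these balls meet a bounded number of cells. Hence there are cells $\Delta_1,\dots,\Delta_\ell$ and a set $\Omega\subset\Delta_0\setminus f^{-\ell}Y'$ with
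$$m(\Omega)\ge c_2\varepsilon^d,\qquad f^j\Omega\subset\Delta_j\quad(j\le\ell),$$
where $c_2>0$ is independent of $\varepsilon$ and $x_0$. In particular $\Delta_\ell\cap Y_{n_1}=\emptyset$.

The set $E_j=\Delta_j\cap f^{-1}\Delta_{j+1}$ contains $f^j\Omega$, so $m(E_j)\ge m(\Omega)/\|P^j1\|_\infty$. By the lower bound in (1.4), the event
$$x_{j+1}\in E_j\ \ (0\le j<\ell),\qquad x_{\ell+1}\in\Delta_\ell$$
has probability bounded below uniformly in $\varepsilon$ and $x_0$. Apply Step 1 at time $k_0=\ell+1$. ∎

**Proof of Theorem 1.2.** Let $v$ be the supremum over starting points of the expected number of visits to $Y$ in $R$ steps. The strong Markov property at the first visit from time $k_0$ on gives $v\le k_0+(1-p)v$. Thus $v\le k_0/p$.

Apply the strong law for bounded martingale differences to consecutive windows of length $R$. It shows that the visits to $Y$ have upper density at most $v/R$ almost surely. Bad blocks start in $Y$, so (F) holds. ∎

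The bound on $v$ also shows that every stationary measure satisfies
$$\mu_\varepsilon(Y)\le C(\varepsilon^\alpha+\eta).\tag{3.9}$$

#### 3.3.2 The random walk assumption

Let $d=1$. We may take the $X_i$ to be intervals. Let $\mathrm{TP}$ be the set of their endpoints, the *turning points*. A *path* is a sequence with $z_j\in\overline{X_{i_j}}$ and $z_{j+1}=f_{i_j}z_j$.

Let $\Pi\supset\mathrm{TP}$ be the set of points lying on paths from $\mathrm{TP}$ to $\mathrm{TP}$. It is finite, because paths branch only at turning points. A path that leaves $\Pi$ never returns to it. Almost surely no $x_j$ or $fx_j$ belongs to $\Pi$. We say that a *crossing* occurs at time $j$ if a point of $\Pi$ separates $fx_{j-1}$ from $x_j$.

**Lemma 3.6.** *For small $\varepsilon$, almost surely every bad block of the chain contains a crossing.*

**Proof.** By compactness, a block with itinerary $w$ is close to a path $(z_j)$ with the same itinerary. If $O_w\ne\emptyset$, then $C_w=\overline{O_w}$ and the block is good. So it suffices to show that $O_w\neq\emptyset$ when there is no crossing.

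This is clear if no $z_j$ with $j<N$ is a turning point. Otherwise let $j_1\le j_2$ be the first and last such indices. Then $z_j\in\Pi$ for $j_1\le j\le j_2$. In the absence of crossings, for $j_1\le j<j_2$ the map $f$ sends the side of $z_j$ containing $x_j$ to the side of $z_{j+1}$ containing $x_{j+1}$. Points close to $z_{j_1}$ on the side of $x_{j_1}$ thus have itinerary $i_{j_1},\dots,i_{j_2}$. The remaining $z_j$ lie in the open sets $X_{i_j}$, so $O_w\ne\emptyset$. ∎

A *germ* is a point of $\Pi$ together with one of its sides in $X$. It is *inner* if $f$ maps it to another germ. Along every cycle of germs the product of $|f'|$ exceeds $1$, since $f\in H$. Hence there are $\lambda>1$ and weights $\beta(\sigma)\in[1,\bar\beta]$ such that
$$\beta(f\sigma)\,|f'(\sigma)|>\lambda\,\beta(\sigma)\quad\text{for all inner germs }\sigma.$$
To obtain them, choose the weights first on the cycles and at the germs that are not inner, and then work backwards.

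For $x$ near $z\in\Pi$ on the side $\sigma$, put $D(x)=\beta(\sigma)|x-z|$. Let $U$ be a union of small fixed intervals representing the inner germs. On $U$ the map $f$ expands the length element $\beta\,dx$ by at least $\lambda$, so $D(fx)\ge\lambda D(x)$. Let $\tau$ be the first time at which $x_\tau\notin U$.

**Reduction.** *Condition (F) holds if the expected number of crossings up to time $\tau$ is bounded uniformly in small $\varepsilon$ and in $x_0\in U$.*

To see this, fix $R$ and start within $\varepsilon$ of $\Pi$. For small $\varepsilon$ the chain stays, for $R$ steps, within $C_R\varepsilon$ of a path starting in $\Pi$. If $\tau\le R$, then $x_\tau$ lies in a germ that is not inner. The path then leaves $\Pi$ for ever, so there is no crossing in $(\tau,R]$.

Apply this at the first crossing in a window of length $R$. The conditional expected number of crossings in the window is at most a constant $C$ independent of $R$. By the martingale strong law and Lemma 3.6, we may take $b_\varepsilon\le NC/R$ for $\varepsilon<\varepsilon(R)$. This is (F).

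**Proof of Theorem 1.3.** Put $A_1=\bar\beta/(\lambda-1)$. Suppose $x_j\in U$ and $D(x_j)\ge A_1\varepsilon$. Then $fx_j$ is farther than $\varepsilon$ from $\Pi$, so there is no crossing at time $j+1$. Moreover,
$$D(x_{j+1})\ge\lambda D(x_j)-\bar\beta\varepsilon\ge D(x_j).$$
Hence no further crossing occurs up to time $\tau$.

Let $k=\lceil A_1/\theta\rceil$. By (RW), with probability at least $\theta^k$ each of the first $\min(k,\tau)$ random jumps moves away from the nearby point of $\Pi$ by at least $\theta\varepsilon$. On this event either $\tau\le k$ or $D(x_k)\ge A_1\varepsilon$. So from every starting point there are at most $k$ crossings with probability at least $\theta^k$. By the strong Markov property, the number of crossings has a uniform geometric tail, and the reduction applies. ∎

### 3.4 Proof of Ulam's conjecture

Cases 1 and 2 of Theorem 1.4(a) follow from Theorems 1.1 and 1.2.

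#### 3.4.1 Arbitrary interval partitions

We keep the notation of Section 3.3.2 and stop the chain at $\tau$. Call a cell *central* if its interior meets $\Pi$. A crossing at time $j$ requires $x_j$ to lie in a central cell. Given $x_0,\dots,x_{j-1}$, the point $x_j$ is uniform on its cell.

**Lemma 3.7.** *There are $k$ and $p>0$, independent of the partition, with the following property. Let $x_0$ be uniform on a central cell of length $s$. With probability at least $p$, the stopped chain makes at most $k+1$ visits to central cells before it enters a central cell longer than $s$, if it ever does.*

**Proof.** Put $t=1-\lambda^{-1/2}$, and choose $A_2>\bar\beta$ with $\bar\beta/(tA_2(\lambda-1))\le\frac12$.

*Moving outwards.* If $x$ is uniform on a cell $\Delta$ near $\Pi$, then
$$\mathbb P\{D(x)\ge\lambda^{-1/2}\sup\nolimits_\Delta D\}\ge p_1:=t/(2\bar\beta).$$
Indeed, for a cell that is not central this probability is at least $t$. For a central cell, the side on which $\sup_\Delta D$ is attained has length at least $m(\Delta)/(2\bar\beta)$.

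Hence, with probability at least $p_1^{k+1}$, either $\tau\le k$ or $D(x_k)\ge\lambda^{(k-1)/2}s/2$. Fix $k$ so that the last quantity is at least $A_2s$.

*Not returning.* Start from a point with $D\ge A_2s$. We show that the next central cell visited has length at most $s$ with probability at most $\frac12$.

Call a cell *wide* if it is central or if $D$ oscillates on it by more than $t\sup_\Delta D$. A step into a cell that is not wide does not decrease $D$. So the first wide cell $\Delta$ that is entered has $\sup_\Delta D\ge A_2s$. If $\Delta$ is central, it is longer than $s$.

Otherwise the uniform distribution on $\Delta$ has density at most $1/(tA_2s)$ with respect to $\beta\,dx$. Until it is stopped or meets a central cell, the chain follows a single deterministic sequence of germs. On each of them $f$ is injective and divides the supremum of the density by at least $\lambda$. Averaging over cells that are not central does not increase this supremum.

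At each step at most one central cell is accessible. If its length is at most $s$, its weighted length is at most $\bar\beta s$. The probability in question is therefore at most
$$\sum_{j\ge1}\frac{\bar\beta s\,\lambda^{-j}}{tA_2s}\le\frac12 .$$
The lemma follows with $p=p_1^{k+1}/2$. ∎

There are at most $r=\#\Pi$ central cells. Apply Lemma 3.7 again each time a longer one is entered. With probability at least $p^r$, the total number of visits to central cells is at most $r(k+1)$. This holds afresh at every visit, so the number of visits has a uniform geometric tail. The reduction of Section 3.3.2 gives (F), and case 3 follows. ∎

#### 3.4.2 Convergence in $L^1$

Write $g=h_\varepsilon$. We show that $g$ is almost bounded, then that it is almost $P$-invariant, and finally that it is close to a fixed compact set.

*Step 1.* The function $g$ is constant on cells of diameter at most $\varepsilon$ and measure at least $\kappa\varepsilon^d$. Therefore $a_{A\varepsilon}(g)\le C$. Let $n=\lceil\log_2(\rho/A\varepsilon)\rceil$ and $g_1=G^ng$. Then $g_1$ is constant on cells and $0\le g_1\le g$.

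The mass of $g-g_1$ is the stationary probability that one of $n$ consecutive blocks is bad. By (3.6) and (3.9),
$$\|g_1\|_\infty\le C,\qquad\|g-g_1\|_1\le C\varepsilon^\alpha\log(1/\varepsilon).\tag{3.10}$$

*Step 2.* Put $\delta=\varepsilon^{\alpha/2}$ and $u=\sum_{k\ge0}(1+\delta)^{-k}P^k1$. For $j<N$, the function $P^j1$ is a finite sum of Hölder functions restricted to sets bounded by finitely many surfaces. So $\omega_r(P^j1)\le Cr^\alpha$. By (3.6) and (3.8), $\|P^k1\|_\infty\le C$ and $\omega_r(P^k1)\le Cr^\alpha$ for all $k$. Consequently, on $X$,
$$1\le u\le C/\delta,\qquad Pu\le(1+\delta)u,\qquad\omega_{2\varepsilon}(u)\le C\varepsilon^\alpha/\delta .$$

Since $g=Q_\varepsilon Pg$, the densities $g$ and $Pg$ have the same integral over every cell. Hence
$$\mathcal E:=\int Pg\,\log\frac{Pg}{g}\,dm=\int Pg\log Pg\,dm-\int g\log g\,dm .$$
The log-sum inequality, applied to the sum defining $P$, gives
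$$\int Pg\log\frac{Pg}{Pu}\,dm\le\int g\log\frac gu\,dm.$$
Therefore
$$\mathcal E\le\int Pg\log Pu\,dm-\int g\log u\,dm\le\delta+\int(Pg-g)\log u\,dm .$$

Let $\bar u$ be equal on each cell to the essential supremum of $u$ there. Then $u\le\bar u\le M_{2\varepsilon}u$ a.e., and $\int(Pg-g)\log\bar u\,dm=0$. Using (3.10) and $u\ge1$, we get
$$\int(Pg-g)\log u\,dm\le\int g\log\frac{\bar u}{u}\,dm\le C\,\omega_{2\varepsilon}(u)+\|g-g_1\|_1\log\frac C\delta .$$
Thus $\mathcal E\le C\varepsilon^{\alpha/2}$, and Pinsker's inequality yields
$$\|Pg-g\|_1\le C\varepsilon^{\alpha/4}.\tag{3.11}$$

*Step 3.* There are at most $\kappa^{-1}\varepsilon^{-d}$ cells. The assumption on their boundaries and (3.10) give $\omega_s(g_1)\le Cs/\varepsilon$ for $s\le\varepsilon$. Let $k$ be minimal with $\Lambda^{-k}\le\varepsilon$, and put $\psi=P^{kN}g_1$. By (3.8), $\omega_r(\psi)\le Cr^\alpha$ for all $r\le\rho$.

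For $|z|<r$ we have
$$\|\psi(\cdot+z)-\psi\|_1=2\int(\psi(\cdot+z)-\psi)^+\,dx\le2\,\omega_r(\psi).$$
By the Kolmogorov–Riesz theorem, $\psi$ lies in a compact subset of $L^1$ that does not depend on $\varepsilon$. Also, by (3.10) and (3.11),
$$\|\psi-g\|_1\le\|g_1-g\|_1+kN\|Pg-g\|_1\le C\varepsilon^{\alpha/4}\log(1/\varepsilon).$$
So every sequence $h_\varepsilon$ with $\varepsilon\to0$ has an $L^1$-convergent subsequence. By (3.11) its limit is an invariant density. This proves (b).

For (c), the bound $g\le\kappa^{-1}\varepsilon^{-d}$ and the assumption on the boundaries give $\int\operatorname{osc}(g,B_r(x))\,dx\le Cr\varepsilon^{-d-1}$ for $r\le1$. Hence
$$\|g-h\|_1\le\|g-P^ng\|_1+\|P^ng-h\|_1\le Cn\varepsilon^{\alpha/4}+C\zeta^n\varepsilon^{-d-1}.$$
Take $n$ to be a large multiple of $\log(1/\varepsilon)$. ∎

### 3.5 The conditions on $Q$ and $f$

**The regularity assumption implies (1.2).** As in [BK], variation is taken over $\mathbb R$, so that $\|h\|_\infty\le\frac12\operatorname{var}(h)$. Let $h$ be the indicator function of $B_{2\varepsilon}(y)\cap X$. By (1.1), $Q_\varepsilon1=Q_\varepsilon h$ on $B_\varepsilon(y)$. There,
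$$Q_\varepsilon1\le\tfrac12\operatorname{var}(Q_\varepsilon h)\le\tfrac12(2+4C\varepsilon).$$
So (1.2) holds with $\eta=2C\varepsilon$.

**Interval maps.** Open cylinders of a given length are disjoint intervals, so $K_n\le2$ for $Z_w=\overline{O_w}$. Thus $f\in H$ exactly when some iterate of $f$ is uniformly expanding.

Call a turning point in $(0,1)$ *periodic* if some path of positive length leads from it back to itself. Suppose $f\in H$ has no such point. Then a path meets each interior turning point at most once, so $K_n\le2^q$ for $Z_w=C_w$. Moreover, every path splits into at most $q$ one-sided limits of true orbits. So $\Lambda_n$ grows exponentially, and $f\in H^*$.

**Affine maps.** Let $f(x)=Fx+b \pmod 1$, where all eigenvalues of $F$ have modulus larger than $1$. Then $\Lambda_n=\|F^{-n}\|^{-1}$ grows exponentially. For fixed $x$ and small $z$, the itinerary of $x+z$ up to time $n$ is determined by the signs of the coordinates of $F^jz$, $0\le j\le n$. The corresponding $d(n+1)$ hyperplanes cut $\mathbb R^d$ into $O(n^d)$ cones. Hence $K_n=O(n^d)$ and $f\in H$, however close to the unit circle the eigenvalues are.
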